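\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Alloc}{\mathcal{C}}
\newcommand{\Menus}{\mathcal{L}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{\textbf{Minimal Canonical Contracts: Arbitrary Type Spaces and Mixed Strategies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended taxation principle of Han and Xiong (2026) identifies a smallest contract space that reproduces all equilibrium allocations under imperfect commitment. It assumes that there are at least as many types as contractible action profiles and that principals do not randomize. We remove both restrictions. For every type space, the least size is that of a space with one contract per menu, and with finite actions we describe all spaces of this size. With finite actions, mixed discretionary choices leave the number of contracts unchanged but raise the number of messages by a factor asymptotically equal to the number of types. If competing principals also mix over contracts, any discretion rules out a finite canonical space. The least cardinality is then countably infinite with finitely many types, and that of the continuum otherwise.
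\end{abstract}

\section{Introduction}

Every analysis of a contracting problem begins with a choice of which contracts to consider. A class of contracts is canonical if it yields exactly the equilibrium allocations of the unrestricted problem, whatever the preferences and the prior. Under full commitment, menus form such a class. Under imperfect commitment, a principal contracts on one decision, such as a wage, and takes another, such as a workload, after hearing from the agent. A message then matters for what it reveals as well as for what it selects.

\citet{hx2026} handle this by letting the agent attach a non-binding recommendation to her choice from a menu. Their main result, the extended taxation principle (their Theorems 1 and 2), states that the resulting space $\G^*$ is canonical and that no canonical space is smaller. It assumes $|\Theta|\ge |X|$, where $\Theta$ is the type space and $X$ is the set of contractible action profiles. This excludes the textbook model with two types and a continuum of wages. Their equilibrium notions also confine principals to pure strategies.

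This paper determines the least size of a canonical contract space without these restrictions.

The first result is that the size of the type space is irrelevant. For all primitives, the least cardinality is $|\G^*|$, and $\G^*$ attains it throughout the previously uncovered range $|\Theta|<|X|$. We also find a measurability exception within the range $|\Theta|\ge|X|$, where $\G^*$ fails to be canonical, and give a space of the same size that always works. With finite actions we characterize all minimal canonical spaces.

A small type space might seem to make large menus unnecessary. One reason it does not is that the agent may randomize. Under competition there is a second reason: items that nobody chooses can eliminate continuation equilibria that the principal dislikes. When two principals have discretion, two types make every menu necessary even for deterministic allocations.

Does the principle survive randomization by the principals? For finite actions, the answer depends on the stage at which they randomize. If they mix over discretionary actions, one contract per menu still suffices, but recommendations do not. With one principal, $n$ types, and $f$ discretionary actions, the number of messages needed for a contractible action lies between $(n-2)(f-2)$ and $nf$ for $n,f\ge3$, whereas $\G^*$ provides $f$. If competing principals also mix over contracts, the wording of their offers can serve as a lottery that none of them controls. As soon as one principal has discretion, the least cardinality of a canonical space becomes $\aleph_0$ when $\Theta$ is finite and $\cont=2^{\aleph_0}$ when it is infinite.

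\paragraph{Related Literature}

The menu theorem for common agency under full commitment is due to \citet{peters} and \citet{ms}. \citet{hx2023} extend it to imperfect commitment in finite environments, and \citet{hx2026} study minimality in general ones. We use the model of the latter paper and three of its ideas: recording the continuation action in the message, routing messages through a principal who has not deviated, and excluding actions from a menu by making them attractive to the agent and costly to the principals.

A second strand bounds the number of messages. \citet{bs} show that as many messages as types suffice for a single principal's optimum under imperfect commitment. \citet{heumann} and \citet{btxz} give bounds of this kind for equilibrium payoffs in cheap talk. Our upper bound uses the Carath\'eodory argument familiar from this literature. Our lower bound shows that preserving allocations, rather than payoffs, takes about as many messages as there are pairs of a type and an action.

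Finally, jointly controlled lotteries go back to Aumann, Maschler, and Stearns \citep[see][]{am}, and \citet{kkls} run them through the choice of commitment devices. Here the question is how many contracts such lotteries require.

Section \ref{sec:ex} gives two examples, and Section \ref{sec:model} sets out the model. Section \ref{sec:types} treats arbitrary type spaces, and Section \ref{sec:mixed} treats mixed strategies. Proofs are in the appendix.

\section{Examples}\label{sec:ex}

\subsection{Example 1: Two Types and Many Job Grades}\label{sec:ex1}

Firm 1 offers a worker a menu of grades from $\{1,\dots,r\}$. After she chooses, firm 2 assigns one of two tasks, and it is indifferent between them. The worker has two equally likely types. At grade $i$ their payoffs are
\[
(i,\,0)\ \text{ under the first task},\qquad (0,\,r+1-i)\ \text{ under the second}.
\]
Firm 1 has the same payoff as the worker.

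Suppose firm 1 offers all grades, and let $w^+,w^-\ge0$ be the two types' equilibrium payoffs. Every grade $i$ must satisfy $i\le w^+$ or $r+1-i\le w^-$. At most $w^+$ grades satisfy the first inequality and at most $w^-$ satisfy the second. Hence $w^++w^-\ge r$, and firm 1 earns at least $r/2$.

Suppose instead that it omits grade $t$. Firm 2 may then assign the first task below $t$ and the second above $t$. This gives $w^+\le t-1$ and $w^-\le r-t$, so firm 1 earns at most $(r-1)/2$. A worker who does not randomize uses at most two grades, yet all $r$ are needed for the guarantee.

\subsection{Example 2: Contracts as a Coin}\label{sec:ex2}

Two firms with no contractible decision each choose an old or a new technical standard. Each earns 1 if both choose the new standard and 0 otherwise. Their common agent strictly prefers joint use of the new standard to joint use of the old one. Both outcomes are continuation equilibria, and no single player is willing to run a lottery between them.

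Now let each firm toss a fair coin between two differently worded contracts, and let the firms adopt the new standard exactly when the wordings match. Neither firm can affect the result, so this is an equilibrium. With finitely many contracts, the probability generated in this way is the value of a matrix game with entries in $\{0,1\}$, and is therefore rational. With unrestricted contracts, every probability can be generated.

\section{A Model of Imperfect Commitment}\label{sec:model}

We work in the public-contracting model of \citet{hx2026}. All primitive sets and message spaces are non-empty standard Borel spaces, and all maps are Borel. ``Countable'' includes ``finite.''

\subsection{Environment}

An agent with private type $\theta\in\Theta$ faces principals $j=1,\dots,J$. Principal $j$ takes a contractible action $x_j\in X_j$ and a discretionary action $y_j$ from a non-empty Borel set $F_j(x_j)\subseteq Y_j$. As in \citet{hx2026}, each principal has at least two feasible pairs $(x_j,y_j)$. Write $X=\prod_jX_j$, $Y=\prod_jY_j$, and $F(x)=\prod_jF_j(x_j)$. An \emph{outcome} is a pair $(x,y)$ with $y\in F(x)$. Principal $j$ \emph{has discretion} if $|F_j(x_j)|\ge2$ for some $x_j$. \emph{Actions are finite} if $X$ and $Y$ are finite.

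A \emph{payoff environment} consists of a prior $\mu$, an outside option $U(\theta)$, and payoffs $u(x,y,\theta)$ for the agent and $v_j(x,y,\theta)$ for principal $j$. We take each $v_j(x,y,\cdot)$ to be bounded, so that its expectation is finite under every belief. All other expectations in an equilibrium condition are required to exist.

\subsection{Contracts and continuation play}

A \emph{menu} is a non-empty Borel set $L_j\subseteq X_j$ over which $F_j$ has a Borel graph and a Borel selector. Let $\Menus_j$ be the set of menus. It contains every non-empty countable subset of $X_j$. We identify a profile of menus with the product $L=\prod_jL_j$.

A \emph{contract} is a map $G_j:M_j\to X_j$ whose image is a menu and which has a Borel right inverse on that image. A profile $G$ is viewed as a map from $M=\prod_jM_j$ to $X$. Thus $|G^{-1}(x)|$ is the number of message profiles that select $x$.

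Principals offer contracts, the agent sends $m\in M$, and principals then choose their discretionary actions simultaneously. Contracts and messages are public. A \emph{continuation equilibrium} after $G$ consists of a strategy $q:\Theta\to\Delta(M)$, actions $\gamma_j(m)\in F_j(G_j(m_j))$, and beliefs $p_j:M\to\Delta(\Theta)$ such that:
\begin{enumerate}
\item each $p_j$ is a conditional distribution of $\theta$ given $m$ under $(\mu,q)$;
\item every type $\theta$ obtains from $q(\theta)$ at least $U(\theta)$ and at least the payoff of any $m\in M$;
\item after every $m$, each $\gamma_j(m)$ is a best reply to $\gamma_{-j}(m)$ under $p_j(m)$.
\end{enumerate}
Its \emph{allocation} $z$ assigns to each $\theta$ the distribution of $(G(m),\gamma(m))$ under $q(\theta)$. Let $\Alloc(G)$ be the set of these allocations, and let $V_j(z)$ be principal $j$'s ex ante payoff.

\subsection{Robust equilibrium and canonicality}

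A \emph{contract space} is a product $\G=\prod_j\G_j$ of non-empty sets of contracts.

\begin{define}\label{def:robust}
An allocation $z$ is \emph{$\G$-robust} if $z\in\Alloc(G)$ for some $G\in\G$ with the following property: for every $j$ and $G_j'\in\G_j$, some $z'\in\Alloc(G_j',G_{-j})$ satisfies $V_j(z')\le V_j(z)$. It is \emph{robust} if this holds with $G$ and $G_j'$ unrestricted.
\end{define}

\begin{define}
A space $\G$ is \emph{canonical for continuation equilibrium} if, in every payoff environment, $\bigcup_{G\in\G}\Alloc(G)$ contains $\Alloc(G')$ for every contract profile $G'$. It is \emph{canonical for robust equilibrium} if, in every payoff environment, the $\G$-robust allocations are exactly the robust allocations. A canonical space is \emph{minimal} if no canonical space has smaller cardinality.
\end{define}

When the equilibrium notion is not named, a statement is asserted both for continuation equilibrium with any $J\ge1$ and for robust equilibrium with any $J\ge2$.

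\section{The Extended Taxation Principle for Arbitrary Type Spaces}\label{sec:types}

\subsection{The least number of contracts}

Each menu $L_j$ gives rise to two contracts, both of which select the first coordinate of the message. The \emph{menu with recommendations} has message space $\{(x_j,y_j):x_j\in L_j,\ y_j\in F_j(x_j)\}$. The \emph{open menu} has message space $L_j\times[0,1]$. Let $\G^*$ and $\G^o$ be the corresponding contract spaces. Both have cardinality $\prod_j|\Menus_j|$.

\begin{theo}\label{thm:main}
Let the type space and the action spaces be arbitrary.
\begin{enumerate}
\item[(a)] $\G^o$ is a minimal canonical contract space. Hence the least cardinality of a canonical space is $|\G^*|$.
\item[(b)] $\G^*$ is a minimal canonical contract space if $\Theta$ or $X$ is countable, and in particular whenever $|\Theta|<|X|$.
\item[(c)] Suppose $F_j(x_j)=Y_j$ for all $j$ and $x_j$. If $\Theta$ and $X$ are uncountable and $2\le|Y|\le\aleph_0$, then $\G^*$ is not canonical. In every other case it is minimal canonical.
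\end{enumerate}
\end{theo}

The lower bound lets the agent randomize over a countable menu. This is enough even when $X_j$ is uncountable, because there are as many countable menus as Borel menus.

Part (c) shows that Theorems 1 and 2 of \citet{hx2026} need a qualification. Their Lemma 1 defines continuation play by cases on the image of a Borel map, and such an image need not be Borel. The exception relies on strategies being Borel and on allocations being specified for every type. It does not arise when discretionary actions range over a fixed interval, as they do in the applications of that paper.

\subsection{All minimal contract spaces}

With finite actions, the minimal spaces can be listed.

\begin{theo}\label{thm:all}
Suppose actions are finite, and let $\Theta$ be arbitrary. A space $\G$ is minimal canonical if and only if each $\G_j$ contains exactly one contract for each menu and there are numbers $\lambda_j>0$ with $\prod_j\lambda_j=1$ such that
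\[
|G_j^{-1}(x_j)|\ \ge\ \lambda_j\,|F_j(x_j)|
\]
for every $j$, every $G_j\in\G_j$, and every $x_j$ in the image of $G_j$.
\end{theo}

The space $\G^*$ corresponds to $\lambda_1=\dots=\lambda_J=1$. With one principal, no message can be removed from it. With several, one principal can offer fewer messages if the others offer proportionally more.

\subsection{Deterministic allocations}

Example 1 shows that the need for large menus under competition does not depend on randomization by the agent. Call an allocation \emph{deterministic} if it assigns a sure outcome to every type.

\begin{prop}\label{prop:det}
Suppose actions are finite, $|\Theta|\ge2$, and at least two principals have discretion. If, in every payoff environment, the deterministic $\G$-robust allocations are exactly the deterministic robust allocations, then each $\G_j$ contains a contract for every menu.
\end{prop}

\section{Mixed Strategies}\label{sec:mixed}

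Actions are finite throughout this section.

\subsection{Mixed discretionary actions}

\paragraph{Model.} Let $\gamma_j(m)$ be a lottery on $F_j(G_j(m_j))$, drawn independently across principals. The remaining definitions are unchanged, and $\Alloc(G)$ now denotes the resulting larger set of allocations.

\paragraph{Main result.} Messages that induce different lotteries cannot in general be merged, so recommending one action is no longer enough.

\begin{theo}\label{thm:messages}
With mixed discretionary actions, $\G^o$ is minimal canonical for every $\Theta$. If $|\Theta|=n<\infty$, the following also hold.
\begin{enumerate}
\item[(a)] A space $\G$ with one contract per menu is minimal canonical if $|G^{-1}(x)|\ge n|F(x)|$ for every $G\in\G$ and every $x$ in its image.
\item[(b)] Fix $x\in X$, write $f_j=|F_j(x_j)|$, and suppose $n\ge J+2$ and $f_1\ge3$. Every canonical space contains a profile $G$ with image $\{x\}$ and
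\[
|G^{-1}(x)|\ \ge\ (n-J-1)(f_1-2)\prod_{j\ge2}f_j
=\Big(1-\frac{J+1}{n}\Big)\Big(1-\frac{2}{f_1}\Big)\,n|F(x)|.
\]
\end{enumerate}
\end{theo}

For fixed $J$, the bound in (a) is thus asymptotically sharp as $n$ and $f_1$ grow. The space $\G^*$ already fails in small problems. With one principal, five types, and four discretionary actions, at least six messages are needed where $\G^*$ has four.

\subsection{Mixed contract offers}

\paragraph{Model.} Let $J\ge2$, and let principals randomize over contracts as well. A \emph{random offer} of principal $j$ is a standard Borel probability space $(\Omega_j,\pi_j)$ together with pairwise distinct contracts $G_j^{\omega_j}$, $\omega_j\in\Omega_j$, whose images depend measurably on $\omega_j$. Distinctness means that later play depends on the draw only through the contract offered. Let $\pi=\bigotimes_j\pi_j$. Families of allocations are taken to be jointly measurable in the index and the type.

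\begin{define}\label{def:mixed}
An allocation $z$ is \emph{mixed $\G$-robust} if there are random offers with values in the sets $\G_j$ and allocations $z^\omega\in\Alloc(G^\omega)$ such that $z=\int z^\omega\,d\pi$ and, for every $j$:
\begin{enumerate}
\item[(i)] $\int V_j(z^{\omega_j,\omega_{-j}})\,d\pi_{-j}\le V_j(z)$ for every $\omega_j$;
\item[(ii)] for every $G_j'\in\G_j$ there are $\tilde z^{\omega_{-j}}\in\Alloc(G_j',G_{-j}^{\omega_{-j}})$ with $\int V_j(\tilde z^{\omega_{-j}})\,d\pi_{-j}\le V_j(z)$.
\end{enumerate}
It is \emph{mixed robust} if this holds with offers and deviations unrestricted. A space $\G$ is \emph{canonical for mixed robust equilibrium} if the two sets of allocations coincide in every payoff environment.
\end{define}

The inequality in (i) is necessarily an equality for almost every $\omega_j$. When each $\Omega_j$ is a point, this is Definition \ref{def:robust}.

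\paragraph{Main result.} The phenomenon in Example 2 appears whenever any principal has discretion.

\begin{theo}\label{thm:offers}
Consider mixed robust equilibrium. If no principal has discretion, the finite space $\G^o$ is canonical. Otherwise, the least cardinality of a canonical space is
\[
\aleph_0\ \text{ if $\Theta$ is finite},\qquad \cont\ \text{ if $\Theta$ is infinite}.
\]
In that case every canonical space gives infinitely many contracts to at least two principals, and some minimal one gives all but two principals one contract per menu.
\end{theo}

Two principals use copies of their menus to draw a continuation equilibrium jointly. With finitely many types it is enough to draw from a finite set, and Lemma \ref{lem:jcl} does this with countably many copies for arbitrary real probabilities. With infinitely many types, the lottery itself may need uncountable support.

\section{Conclusion}

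The least number of contracts in the extended taxation principle does not depend on the type space, but it does depend on whether principals randomize. With finite actions, mixing over discretionary actions calls for more messages, and mixing over offers calls for infinitely many contracts unless commitment is perfect.

Some questions remain. The bounds in Theorem \ref{thm:messages} agree only asymptotically. When $\Theta$ and $X$ are uncountable and $F_j$ varies with $x_j$, Theorem \ref{thm:main} supplies a minimal canonical space but does not decide whether $\G^*$ is one. Private contracting is not treated here.

\appendix

\section*{Appendix}

Appendix \ref{app:main} proves the results of Section \ref{sec:types}. Appendices \ref{app:messages} and \ref{app:offers} prove Theorems \ref{thm:messages} and \ref{thm:offers}. We use the following facts about standard Borel spaces \citep[Theorems 14.2, 15.1, 15.6, 18.1, and 21.10]{kechris}.
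\begin{enumerate}
\item[(F1)] Every uncountable standard Borel space is Borel isomorphic to $[0,1]$. Between any two such spaces there is a Borel map whose image is not Borel.
\item[(F2)] A Borel injection has a Borel image and a Borel inverse on that image.
\item[(F3)] If $T:M\to M'$ is Borel and $\nu$ is a finite measure on $M$, then $T$ has a Borel right inverse on some Borel set $H\subseteq M'$ with $\nu(M\setminus T^{-1}(H))=0$.
\end{enumerate}
We also use a standard fact about convex sets \citep{rw}.
\begin{enumerate}
\item[(F4)] If an integrable random vector in $\mathbb R^d$ lies in a set almost surely, its mean lies in the convex hull of that set.
\end{enumerate}

\section{Canonical Contracts for Arbitrary Type Spaces}\label{app:main}

\subsection{Auxiliary facts}

\begin{lemma}\label{lem:recode}
Let $G:M\to X$ and $G':M'\to X$ be contract profiles with the same image, and let $(\gamma,q,p)$ be a continuation equilibrium after $G$ with allocation $z$. Let $T:M\to M'$ satisfy $G'\circ T=G$. Suppose that $\gamma$ is constant on each fiber of $T$, and that $T$ has a Borel right inverse on a Borel set $H$ with $q(\theta)[T^{-1}(H)]=1$ for all $\theta$. Then $z\in\Alloc(G')$. The last two hypotheses hold whenever $T$ is injective.
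\end{lemma}

\begin{proof}
Let $s$ be a Borel right inverse of $G$. Define $\psi:M'\to M$ to be the right inverse of $T$ on $H$ and $s\circ G'$ elsewhere, so that $G\circ\psi=G'$. Put $\gamma'=\gamma\circ\psi$, and let $q'(\theta)$ be the image of $q(\theta)$ under $T$. For $m\in T^{-1}(H)$, the messages $m$ and $\psi(T(m))$ lie in the same fiber, so $\gamma'(T(m))=\gamma(m)$. The allocation is therefore $z$. Every available outcome was available before, so the agent's conditions hold.

Let $\nu_{m'}$ be a conditional distribution of $m$ given $T(m)=m'$ under $(\mu,q)$. There is a Borel set $H_0\subseteq H$ of ex ante probability one on which $\nu_{m'}$ is carried by $T^{-1}(m')$. Set $p_j'(m')=\int p_j(m)\,\nu_{m'}(dm)$ on $H_0$ and $p_j'(m')=p_j(\psi(m'))$ elsewhere. These beliefs are consistent by iterated expectations. For $m'\in H_0$, the profile $\gamma'(m')$ was played after every message in $T^{-1}(m')$, so its optimality follows by averaging the original inequalities. Off $H_0$, actions and beliefs are both copied from $\psi(m')$.

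The final claim follows from (F2) with $H=T(M)$.
\end{proof}

Let $O^L$ be the profile of open menus with image $L$, and write $\Alloc(L)=\Alloc(O^L)$.

\begin{lemma}\label{lem:open}
If $G$ has image $L$, then $\Alloc(G)\subseteq\Alloc(L)$. Equality holds if at least one $G_k$ is an open menu.
\end{lemma}

\begin{proof}
For the inclusion, take a Borel injection $\iota:M\to[0,1]^J$ and apply Lemma \ref{lem:recode} to $T(m)=(G(m),\iota(m))$. For the reverse inclusion, take a Borel injection $\iota':[0,1]^J\to[0,1]$ and right inverses $s_j$ of $G_j$. Map the message $(x,t)$ of $O^L$ to the profile with $m_k=(x_k,\iota'(t))$ and $m_j=s_j(x_j)$ for $j\ne k$. This map is injective, so Lemma \ref{lem:recode} applies again.
\end{proof}

Call a profile $G$ with image $L$ \emph{full} if $\Alloc(G)=\Alloc(L)$ in every payoff environment.

\begin{lemma}\label{lem:full}
For $J\ge2$, an allocation $z$ is robust if and only if, for some $L$,
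\begin{equation}\label{R}
z\in\Alloc(L),\ \text{ and for all $j$ and $L_j'$, some $z'\in\Alloc(L_j',L_{-j})$ has $V_j(z')\le V_j(z)$.}
\end{equation}
If each $\G_j$ contains a contract for every menu and every profile in $\G$ is full, then $\G$ is canonical.
\end{lemma}

\begin{proof}
A robust allocation satisfies \eqref{R} by the inclusion in Lemma \ref{lem:open}. Conversely, given \eqref{R}, let the principals offer $O^L$. An open menu remains after any unilateral deviation, so the required $z'$ is available by the equality in Lemma \ref{lem:open}.

For $\G$ as stated, the continuation-equilibrium allocations are $\bigcup_L\Alloc(L)$, and the $\G$-robust allocations are those satisfying \eqref{R}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\G$ be canonical, and let $S$ be a countable set of outcomes whose projection on $X$ is a menu profile $L$. Then some $G\in\G$ has image $L$ and satisfies $|G^{-1}(x)|\ge|\{y:(x,y)\in S\}|$ for all $x\in L$.
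\end{lemma}

\begin{proof}
Take any prior, $U=0$, and $u=-v_j=\mathbf 1\{x\notin L\}$ for all $j$. Let $z$ give every type the same lottery on $S$, with positive probability on each element. Under $O^L$, assign one message to each element of $S$, let principals follow Borel selectors after all other messages, and keep beliefs at the prior. All players are indifferent, so $z\in\Alloc(L)$.

Every $\Alloc(L')$ is non-empty: principals follow Borel selectors, and all types pool on a message that maximizes $u$. Since $V_j\le0=V_j(z)$, condition \eqref{R} holds.

Under either notion of canonicality, then, $z\in\Alloc(G)$ for some $G\in\G$. The image of $G$ contains $L$, which $z$ uses in full. It contains nothing else, since the agent would otherwise obtain 1. Distinct outcomes in $S$ require distinct message profiles.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (a).} The space $\G^o$ is canonical by Lemma \ref{lem:full}. By Lemma \ref{lem:lower}, any canonical $\G$ gives principal $j$ a contract for every non-empty countable subset of $X_j$. If $X_j$ is finite, these subsets are all the menus. If $X_j$ is infinite, there are $\cont$ of them, while $X_j$ has only $\cont$ Borel subsets. In both cases $|\G_j|\ge|\Menus_j|$.

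\paragraph{Part (b).} By part (a) and Lemma \ref{lem:full}, it suffices to show that the profile $G'\in\G^*$ with image $L$ is full. Its messages are the outcomes $(x,y)$ with $x\in L$. Fix a continuation equilibrium after $G=O^L$.

If $\Theta=\{\theta_1,\theta_2,\dots\}$ is countable, let $T(m)=(G(m),\gamma(m))$. Applying (F3) to $\nu=\sum_i2^{-i}q(\theta_i)$ gives the set $H$ required by Lemma \ref{lem:recode}.

If $X$ is countable, define $T$ separately on each $G^{-1}(x)$. When $F(x)$ is countable, let $T(m)=(x,\gamma(m))$. Otherwise let $T$ be a Borel injection into $\{x\}\times F(x)$. On each of these countably many pieces, $T$ has a Borel image and a Borel right inverse, and $\gamma$ is constant on its fibers. Lemma \ref{lem:recode} applies with $H=T(M)$.

Finally, $|\Theta|<|X|$ implies that $\Theta$ is countable, by (F1).

\paragraph{Part (c).} Keep the notation of part (b). If $Y$ is uncountable, use $T(m)=(G(m),\iota(m))$ for a Borel injection $\iota:M\to Y$. If $|Y|=1$, use $T=(G,\gamma)$, which has a Borel right inverse because $G$ does. Together with part (b), this proves the positive statement.

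Now let $\Theta$ and $X$ be uncountable and $2\le|Y|\le\aleph_0$. Choose $y^0,y^1\in Y$ and a principal $i$ with $y_i^0\ne y_i^1$. By (F1), choose a Borel map $h:\Theta\to X$ whose image is not Borel. Let $U=u=0$, let $v_j=0$ for $j\ne i$, and let
\[
v_i(x,y,\theta)=-\mathbf 1\{y_i=y_i^1\text{ and }x\ne h(\theta)\}.
\]
Let $z$ assign the outcome $(h(\theta),y^1)$ to type $\theta$.

Under $O^X$, let type $\theta$ select $h(\theta)$ and reveal herself through a Borel injection $\Theta\to[0,1]^J$. By (F2), the messages so used form a Borel set on which $\theta$ can be recovered measurably. After them, principals believe $\theta$ and play $y^1$. After all other messages, they hold the prior and play $y^0$. Hence $z\in\Alloc(X)$. Always playing $y^0$ gives a continuation equilibrium after any contracts, and $V_j\le0=V_j(z)$. Thus \eqref{R} holds.

Suppose $z$ were induced by a profile in $\G^*$, with image $L$ and continuation actions $\gamma$. The set
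\[
E=\{x\in L:\gamma_i(x,y)=y_i^1\text{ for some }y\in Y\}
\]
is Borel because $Y$ is countable. It contains $h(\Theta)$ because the allocation is $z$. It is contained in $h(\Theta)$ because, at any other $x$, the action $y_i^1$ is strictly worse than $y_i^0$ under every belief. So $h(\Theta)$ is Borel, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:all}}

Let $\G$ be minimal canonical. Then $|\G|=\prod_j|\Menus_j|<\infty$ by Theorem \ref{thm:main}, and every menu is represented by Lemma \ref{lem:lower}. Hence each menu is represented exactly once. Applying Lemma \ref{lem:lower} to the set of all outcomes over each $L$ gives
\begin{equation}\label{cap}
\prod_j\frac{|G_j^{-1}(x_j)|}{|F_j(x_j)|}\ge1\qquad\text{for every $G\in\G$ and every $x$ in its image.}
\end{equation}
Let $\bar\lambda_j\in(0,\infty]$ be the least value of the $j$th factor over the finitely many pairs $(G_j,x_j)$. The minimizing pairs can be chosen independently across principals, so $\prod_j\bar\lambda_j\ge1$. Lowering these numbers if necessary gives the required $\lambda_j$.

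Conversely, the stated condition implies \eqref{cap}. For each $G\in\G$, the messages of the profile in $\G^*$ with the same image can then be mapped injectively to those of $G$, preserving $x$. That profile is full by the proof of Theorem \ref{thm:main}(b), so $G$ is full by Lemmas \ref{lem:recode} and \ref{lem:open}. Lemma \ref{lem:full} and Theorem \ref{thm:main}(a) complete the proof. \qed

\subsection{Proof of Proposition \ref{prop:det}}

Suppose no contract in $\G_j$ has image $L_j$, and label the elements of $L_j$ as $1,\dots,r$. Choose $k\ne j$ and $\bar x_{-j}$ with $|F_k(\bar x_k)|\ge2$, and fix $y_k^+\in F_k(\bar x_k)$. When $S$ is a single outcome, the allocation in the proof of Lemma \ref{lem:lower} is deterministic. Hence some $G_{-j}\in\G_{-j}$ has image $\{\bar x_{-j}\}$.

Put probability $1/2$ on each of two types $\theta^+$ and $\theta^-$, and give all other types the payoffs of $\theta^-$. Let $U=0$ and $v_l=0$ for $l\ne j$. The remaining payoffs are as follows.
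\begin{itemize}
\item If $x_{-j}\ne\bar x_{-j}$, then $u=r+2$ and $v_j=0$.
\item If $x_{-j}=\bar x_{-j}$ and $x_j\notin L_j$, then $u=r+1$ and $v_j=0$.
\item If $x_{-j}=\bar x_{-j}$ and $x_j=i\in L_j$, then $v_j=u$. Their values at $(\theta^+,\theta^-)$ are $(i,0)$ if $y_k=y_k^+$ and $(0,r+1-i)$ otherwise.
\end{itemize}
No principal's payoff depends on his own discretionary action. After any contracts, every choice of $y$ as a function of $x$, together with a pure best reply of the agent, therefore gives a continuation equilibrium.

Against $G_{-j}$, each contract in $\G_j$ has such an equilibrium with $V_j\le(r-1)/2$. If its image is not contained in $L_j$, then $V_j=0$. If its image is a proper subset of $L_j$, use the construction of Section \ref{sec:ex1}. Fix one such equilibrium for each contract. The resulting payoffs take finitely many values, so one of these allocations, $z$, is best for $j$. The other principals are indifferent, so $z$ is a deterministic $\G$-robust allocation.

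Under $z$ the agent obtains at most $r+1$. In any contract profile that induces $z$, the principals other than $j$ must therefore have image $\{\bar x_{-j}\}$. By Section \ref{sec:ex1}, a deviation with image $L_j$ then gives $j$ at least $r/2$ in every continuation equilibrium. So $z$ is not robust, a contradiction. \qed

\section{Proof of Theorem \ref{thm:messages}}\label{app:messages}

The proofs of Lemmas \ref{lem:recode}--\ref{lem:full} apply unchanged when $\gamma_j(m)$ is a lottery. So does the proof of Lemma \ref{lem:lower}, apart from the count of messages. Hence $\G^o$ is minimal canonical.

\subsection{The upper bound}

By Lemma \ref{lem:full}, it suffices to show that a profile $G$ with image $L$ and $|G^{-1}(x)|\ge n|F(x)|$ for all $x\in L$ is full. Let $(\gamma,q,p)$ be a continuation equilibrium after $O^L$ with allocation $z$. Put
\[
\nu=\sum_\theta q(\theta),\qquad a_\theta=\frac{dq(\theta)}{d\nu},\qquad \sigma(m)=\bigotimes_j\gamma_j(m).
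\]
Call $m$ \emph{regular} if it is optimal for every type with $a_\theta(m)>0$, and each $p_j(m)$ is proportional to $(\mu(\theta)a_\theta(m))_\theta$ whenever that vector is non-zero. Then $\nu$-almost every message is regular.

For $x\in L$, the $n\times|F(x)|$ matrix with entries $z(\theta)[x,y]$ is the $\nu$-integral of $a(m)\sigma(m)^{\top}$ over the messages that select $x$. By (F4) and Carath\'eodory's theorem for cones, it equals
\[
\sum_{m\in M_x}c_m\,a(m)\sigma(m)^{\top},\qquad c_m\ge0,
\]
for a set $M_x$ of at most $n|F(x)|$ regular messages that select $x$. If the matrix is zero, let $M_x$ instead consist of any one message that selects $x$, with $c_m=0$.

Identify each $M_x$ with a subset of $G^{-1}(x)$, keeping its actions and beliefs. Treat the remaining messages in $G^{-1}(x)$ as unsent copies of an element of $M_x$. Let type $\theta$ send $m\in M_x$ with probability $c_ma_\theta(m)$. Summing the entries of $z(\theta)$ shows that these probabilities add to one, and the allocation is $z$. By regularity, types send only optimal messages and beliefs are consistent. Thus $z\in\Alloc(G)$.

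\subsection{The lower bound}

\paragraph{The environment.} Divide $\Theta$ into \emph{ordinary} types $s=0,\dots,n-J-2$ and \emph{auxiliary} types $\alpha_1,\dots,\alpha_J,\beta$. Write
\[
F_1(x_1)=\{0,\dots,f_1-3\}\cup\{b,b'\},\qquad F_j(x_j)=\{0,\dots,f_j-1\}\quad(j\ge2).
\]
Let $D$ be the set of profiles of numbered actions, so that $|D|=(f_1-2)\prod_{j\ge2}f_j$.

For integers $s$ and $t$, define a vector and a linear form on $\mathbb R^3$ by
\[
e_t=(1,t,t^2),\qquad \ell_s(\xi_0,\xi_1,\xi_2)=-s(s+1)\xi_0+(2s+1)\xi_1-\xi_2 .
\]
Then
\begin{equation}\label{parabola}
\ell_s(e_t)=-(t-s)(t-s-1)\le0,\qquad \ker\ell_{t-1}\cap\ker\ell_t=\mathbb R e_t .
\end{equation}
For a lottery $\sigma_1$ of principal 1, let $\xi(\sigma_1)$ list the probabilities of a numbered action, of $b$, and of $b'$. For a belief $p$, let $p_o$ be the probability of an ordinary type, and let $\eta(p)=(p_o,p(\alpha_1),p(\beta))$.

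We specify payoffs at $x$ through their expectations, which are linear.
\begin{itemize}
\item Ordinary type $s$ obtains $\ell_s(\xi(\sigma_1))$. Auxiliary types obtain 0.
\item Principal 1 obtains $\ell_t(\eta(p))$ from the numbered action $t$, and 0 from $b$ or $b'$.
\item Principal $j\ge2$ obtains $t\,p(\alpha_j)-\frac{t(t+1)}2p_o$ from action $t$. His gain from choosing $t$ rather than $t-1$ is $p(\alpha_j)-t\,p_o$.
\end{itemize}
At every $x'\ne x$, let $u=K$ and $v_j=-K$, where $K$ exceeds all the payoffs above in absolute value. Let $U=0$.

\paragraph{An equilibrium.} Use one message $(s,\mathbf t)$ for each ordinary type $s$ and each $\mathbf t=(t_1,\dots,t_J)\in D$, and treat all other messages as unsent copies. At $(s,\mathbf t)$, put weight 1 on type $s$, weight $t_j$ on $\alpha_j$, and weight $t_1^2$ on $\beta$. After normalization, these weights define a joint distribution of types and messages, and hence $\mu$ and $q$. An auxiliary type of total weight zero sends any of these messages.

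After $(s,\mathbf t)$, principal 1 plays $t_1,b,b'$ in the proportions $1:s:s^2$, and each $j\ge2$ plays $t_j$. At this message, $\xi$ is a positive multiple of $e_s$, $\eta$ is a positive multiple of $e_{t_1}$, and $p(\alpha_j)=t_jp_o$. By \eqref{parabola} and the formula for principal $j$'s gain, all players act optimally and every type obtains 0. Call the allocation $z$.

Condition \eqref{R} holds with $L=\{x\}$. Indeed, any other menu makes some $x'\ne x$ available. All types can then pool on $x'$, with the actions and beliefs above retained at $x$, and every principal obtains $-K$. Every canonical space therefore contains a profile $G$ with $z\in\Alloc(G)$. Its image is $\{x\}$, since the agent would otherwise obtain $K$.

\paragraph{Counting messages.} We may assume that $G$ has finitely many message profiles. Fix any continuation equilibrium after $G$ that induces $z$.

First, no two ordinary types send the same message. Each ordinary type obtains 0, so $\ell_s(\xi(\gamma_1(m)))\le0$ for every ordinary $s$ and every $m$. The mean of $\xi(\gamma_1(m))$ under $q(s)$ is determined by $z$ and is a multiple of $e_s$. If $s\ge1$, both $\ell_{s-1}$ and $\ell_s$ vanish at this mean, and hence at every message that $s$ sends. If $s=0$, the same is true of the last two coordinates of $\xi$. In both cases $\xi(\gamma_1(m))$ is a non-zero multiple of $e_s$ at every message that $s$ sends, and this identifies $s$.

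Second, suppose principal $j$ plays the numbered action $t$ with positive probability after an on-path message with posterior $p$. We claim that
\begin{equation}\label{ratio}
p(\alpha_j)=t\,p_o .
\end{equation}
Given the message, actions are independent of the type. The mean of the posterior conditional on $y_j=t$ is therefore the distribution $\bar p$ of $\theta$ conditional on $y_j=t$, which is determined by $\mu$ and $z$. By construction, $\bar p$ satisfies \eqref{ratio}, and $\eta(\bar p)\in\mathbb Re_t$ if $j=1$. A linear function of the posterior that is non-negative whenever $t$ is played, and zero at $\bar p$, is zero whenever $t$ is played on path. We apply this in three cases.
\begin{itemize}
\item If $t=0$, use the function $p(\alpha_j)$.
\item If $t\ge1$ and $j\ge2$, use $p(\alpha_j)-t\,p_o$, the gain from $t$ over $t-1$.
\item If $t\ge1$ and $j=1$, use $\ell_t(\eta(p))$ and $(\ell_t-\ell_{t-1})(\eta(p))$, the gains from $t$ over $b$ and over $t-1$. Both vanish, so $\eta(p)\in\mathbb Re_t$ by \eqref{parabola}.
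\end{itemize}
This proves \eqref{ratio}.

Ordinary types have positive prior probability, so $p_o>0$ at each message they send. By \eqref{ratio}, such a message leads to at most one profile in $D$. Under $z$, every ordinary type receives every profile in $D$ with positive probability. Each ordinary type therefore sends at least $|D|$ messages, and there are at least $(n-J-1)|D|$ in total. \qed

\section{Proof of Theorem \ref{thm:offers}}\label{app:offers}

\subsection{Joint control with countably many labels}

\begin{lemma}\label{lem:jcl}
Let $\rho$ be a probability distribution on $\{1,\dots,d\}$. There are a countable probability space $\Lambda$ and a map $h:\Lambda^2\to\{1,\dots,d\}$ such that, for every $\tau\in\Lambda$, both $h(\tau,\cdot)$ and $h(\cdot,\tau)$ have distribution $\rho$.
\end{lemma}

\begin{proof}
We may assume that every $\rho_i$ is positive. Choose an integer $N$ with $N\rho_i\ge9$ for all $i$. For $R\in[0,1]$, define the integers
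\begin{align*}
K_{st}(R)&=\lfloor NR(2^s-1)(2^t-1)\rfloor &&(s,t\ge0),\\
c_{st}(R)&=K_{st}(R)-2K_{s-1,t}(R)-2K_{s,t-1}(R)+4K_{s-1,t-1}(R) &&(s,t\ge1).
\end{align*}
Since $(2^s-1)-2(2^{s-1}-1)=1$, the second expression would equal $NR$ without the rounding. Hence
\[
NR-5<c_{st}(R)<NR+4,\qquad c_{st}(0)=0,\qquad c_{st}(1)=N.
\]
Writing $R_i=\rho_1+\dots+\rho_i$, we obtain $0=c_{st}(R_0)<\dots<c_{st}(R_d)=N$. Also $K_{s0}=0$, so telescoping gives
\begin{equation}\label{tele}
\sum_{t=1}^T2^{-t}c_{st}(R)=2^{-T}\big(K_{sT}(R)-2K_{s-1,T}(R)\big)\longrightarrow NR\qquad\text{as }T\to\infty.
\end{equation}

Let $\Lambda=\{1,2,\dots\}\times\{0,\dots,N-1\}$, where $(s,a)$ has probability $2^{-s}/N$. Set $h((s,a),(t,b))=i$ when
\[
c_{st}(R_{i-1})\ \le\ (a+b)\bmod N\ <\ c_{st}(R_i).
\]
For fixed $(s,a)$, the value $i$ has probability $\sum_t2^{-t}\big(c_{st}(R_i)-c_{st}(R_{i-1})\big)/N$, which equals $\rho_i$ by \eqref{tele}. The map $h$ is symmetric, so the same holds for the other argument.
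\end{proof}

\subsection{The upper bound}

Let $I=\mathbb N$ if $\Theta$ is finite, and $I=[0,1)$ otherwise. In the space $\G^I$, principals 1 and 2 have a copy of each open menu for every label $\tau\in I$, with message space $L_j\times[\tau,\tau+1]$. The other principals have just the open menus. Thus $|\G^I|=|I|$, and Lemma \ref{lem:open} applies to the copies as well. A \emph{mixture} of allocations is the integral of a family of them over a standard Borel probability space.

\begin{lemma}\label{lem:mixed}
The following are equivalent.
\begin{enumerate}
\item[(1)] $z$ is mixed robust.
\item[(2)] $z$ is mixed $\G^I$-robust.
\item[(3)] There are independent lotteries $\bar\pi_j$ over menus and, for each $L$ in the support of their product $\bar\pi$, a mixture $z_L$ of elements of $\Alloc(L)$, such that $z=\sum_L\bar\pi(L)z_L$ and, for every $j$:
\begin{itemize}
\item $\sum_{L_{-j}}\bar\pi_{-j}(L_{-j})V_j(z_{L_j,L_{-j}})=V_j(z)$ whenever $\bar\pi_j(L_j)>0$;
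\item for every $L_j'$ there are $z'_{L_{-j}}\in\Alloc(L_j',L_{-j})$ with $\sum_{L_{-j}}\bar\pi_{-j}(L_{-j})V_j(z'_{L_{-j}})\le V_j(z)$.
\end{itemize}
Here $L_{-j}$ ranges over the support of $\bar\pi_{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) or (2). Let $\bar\pi_j$ be the distribution of the image of $j$'s offer, and let $z_L$ be the mean of $z^\omega$ conditional on the menus being $L$. By Lemma \ref{lem:open}, $z_L$ is a mixture of elements of $\Alloc(L)$. The first condition follows by averaging the almost sure equality in Definition \ref{def:mixed}(i). For the second, apply Definition \ref{def:mixed}(ii) to a deviation with image $L_j'$. Among the draws $\omega_{-j}$ with menus $L_{-j}$, choose one at which $V_j(\tilde z^{\omega_{-j}})$ is at most its conditional mean, and let $z'_{L_{-j}}$ be that allocation.

Now assume (3). Each principal draws his menu from $\bar\pi_j$, and principals 1 and 2 also draw labels, all independently.

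If $\Theta$ is finite, each $z_L$ is the mean of a finite lottery on $\Alloc(L)$, by (F4). Apply Lemma \ref{lem:jcl} to the product of these finitely many lotteries, and identify $\Lambda$ with $I$. The two labels then select an element of each $\Alloc(L)$, and the one corresponding to the realized menus is played.

If $\Theta$ is infinite, write $z_L=\int_0^1z_L^t\,dt$ with $z_L^t\in\Alloc(L)$. This is possible because every probability measure on a standard Borel space is a Borel image of Lebesgue measure. Draw the labels uniformly, and play $z_L^t$ with $t=(\tau_1+\tau_2)\bmod1$.

In both cases, conditional on the menus $L$ and on either label, the mean allocation is $z_L$. This gives Definition \ref{def:mixed}(i). After an arbitrary deviation with image $L_j'$, an open menu remains, so $z'_{L_{-j}}$ is available by Lemma \ref{lem:open}. This gives (ii) for all contracts, and both (1) and (2) follow.
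\end{proof}

Thus $\G^I$ is canonical. If no principal has discretion, $\Alloc(L)$ consists of the allocations that give each type a lottery over her best elements of $L$ and satisfy participation. This set is closed under mixtures, so $z_L\in\Alloc(L)$ and the labels can be dropped from the proof. In that case $\G^o$ is canonical.

\subsection{The lower bounds}

Suppose principal $i$ has discretion. Choose distinct feasible pairs $a_i^0,a_i^1$ for him with the same contractible action. Choose another principal $k$ and any two distinct feasible pairs $a_k^0,a_k^1$. Fix a feasible pair for every remaining principal, and define the outcomes
\[
A=(a_i^0,a_k^0),\qquad B=(a_i^1,a_k^1),\qquad C=(a_i^0,a_k^1).
\]
Their contractible parts satisfy $x^C=x^B$, and $x^A$ differs from $x^B$ at most in coordinate $k$. So $L=\{x^A,x^B\}$ is a menu profile. We use the following observation twice.
\begin{quote}
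($*$) If the lottery induced by a message profile is carried by $\{A,B,C\}$, it does not give positive probability to both $A$ and $B$.
\end{quote}
Indeed, independence across principals would otherwise give positive probability to $(a_i^1,a_k^0)$.

\paragraph{Two principals need infinitely many contracts.} Let payoffs be independent of the type. Set $u(B)=2$, $u(A)=1$, $u(C)=-1$, $u=0$ elsewhere, and $U=-1$. Let $v_i=\mathbf 1_{\{B,C\}}$ and $v_j=\mathbf 1_{\{B\}}$ for $j\ne i$.

Define \emph{default play} to be $A$ at $x^A$, to be $C$ at $x^B$ if $x^B\ne x^A$, and to be any fixed outcome at every other $x$. Default play is an equilibrium of the discretionary stage at every $x$. No $j\ne i$ can move from $A$ or $C$ to $B$ alone. Principal $i$ cannot move from $A$ to $B$ or $C$, and he obtains his maximum at $C$. At the other values of $x$, all principals obtain 0 regardless of $y$. The outcome $B$ is also an equilibrium of that stage, since it is best for every principal.

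Under $O^L$ with default play, the agent chooses $A$. If $B$ is played at $x^B$ instead, she chooses $B$. Both sure outcomes therefore lie in $\Alloc(L)$.

After a unilateral change of menu, default play gives the deviator 0. This is clear for $j\ne i$, since $B$ is never played. If $i$ deviates, $C$ is a default outcome only when $k$'s menu has two elements. The agent then has another available outcome, which she strictly prefers to $C$. By Lemma \ref{lem:mixed}, the lottery $z_\rho=\rho B+(1-\rho)A$ is mixed robust for every $\rho\in(0,1)$.

Suppose that at most one $\G_j$ is infinite and that $z_\rho$ is mixed $\G$-robust. For almost every $\omega$, the outcome under $\mu$ and $z^\omega$ lies in $\{A,B\}$ with probability one. By ($*$), almost every message sent then induces $A$ surely or $B$ surely. If any message induces $B$ surely, every type obtains $B$. Otherwise the outcome is $A$ almost surely. Hence, for almost every $\omega$, all principals have the same payoff $g(\omega)\in\{0,1\}$. By Definition \ref{def:mixed}(i),
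\begin{equation}\label{crit}
\mathbb E[g\mid\omega_j]=\rho\qquad\text{almost surely, for every $j$.}
\end{equation}

Discard null sets. If one $\Omega_j$ is infinite, merge its points according to the section $g(\omega_j,\cdot)$, which has finitely many possible values, and discard null classes. We obtain a finite array $g$ of zeros and ones and a product distribution with full support that satisfies \eqref{crit}. This distribution is a critical point, with value $\rho$, of the polynomial $(\pi_j)_j\mapsto\mathbb E_\pi g$ on the product of the open simplices. By Sard's theorem, the critical values of a smooth real function form a Lebesgue-null set. There are countably many finite arrays, so $z_\rho$ is mixed $\G$-robust only for a null set of $\rho$. Hence $\G$ is not canonical.

\paragraph{Infinitely many types require a continuum of contracts.} Let $\Theta$ be infinite, and choose a Borel map $\theta\mapsto r(\theta)$ onto the rationals in $(0,1)$. Let $U=0$ and $v_j=0$ for all $j$. Set $u(A,\theta)=r(\theta)$, $u(B,\theta)=1$, and $u=0$ elsewhere. Continuation equilibria exist after all contracts.

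For $t\in[0,1]$, let $z^t\in\Alloc(L)$ be the allocation in which the agent chooses between $A$ and the lottery $tB+(1-t)C$, taking $A$ exactly when $r(\theta)>t$. By Lemma \ref{lem:mixed}, $z=\int_0^1z^t\,dt$ is mixed robust. A type with $r(\theta)=r$ obtains
\[
\int_0^1\max\{r,t\}\,dt=\frac{1+r^2}{2}.
\]

Suppose $z$ is induced by random offers with every $\Omega_j$ countable, and fix $\omega$ with $\pi(\omega)>0$. Under $z^\omega$, every type receives a lottery carried by $\{A,B,C\}$. Her payoff is therefore the supremum of her payoffs over the messages whose lotteries are carried by this set. By ($*$), this supremum is $\max\{s_\omega r,t_\omega\}$, where $s_\omega$ and $t_\omega$ are the suprema of the probabilities of $A$ and of $B$ over those messages. Thus
\[
\sum_{\omega:\,\pi(\omega)>0}\pi(\omega)\max\{s_\omega r,t_\omega\}=\frac{1+r^2}{2}
\]
for rational $r\in(0,1)$, and by continuity for all $r\in(0,1)$.

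Each term is convex and the sum is differentiable, so no term has a kink in $(0,1)$. Every term is then affine on $(0,1)$, and so is the sum, a contradiction. Some $\Omega_j$ is therefore uncountable, and by (F1) it has cardinality $\cont$. Every canonical space thus has cardinality at least $\cont$. \qed

\end{document}
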